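# Compactifying Mix-categories: a short proof, and a correction to the zig-zag criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slavnov's compactification theorem states that a ∗-autonomous Mix-category embeds in a compact one if and only if it has a mixed trace, if and only if it satisfies the contractible zig-zag condition. We give a short proof of the first equivalence at full strength. The second is false: we give a counterexample with finite hom-sets. It becomes true when zig-zag steps may be taken in both directions, and the same short proof covers this corrected statement. For additive categories we prove the theorem exactly as originally stated.

## 1. Known results and what is new

Every traced symmetric monoidal category embeds in a compact one [JSV]. Malherbe, Scott and Selinger [MSS] extended this to partial traces, and Bagnol [B] gave a more direct proof by taking a quotient of a category of formal loops. These embeddings need not preserve a given ∗-autonomous structure.

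Adapting Bagnol's construction, Slavnov [S1, Theorem 4] states that the following are equivalent for a Mix-category $K$. The definitions are recalled in §2.

- **(i)** $K$ embeds as a Mix-category in a compact one.
- **(ii)** Every tuple of Mix-maps, paired with arbitrary maps into their codomains, satisfies the contractible zig-zag condition.
- **(iii)** Every tuple $(\mathrm{Mix}_{U_i,U_i^\perp})$, paired with $(\mathrm{coev}_{U_i})$, satisfies that condition.
- **(iv)** $K$ has a mixed trace.

I know of no later proof or correction. **This four-way equivalence cannot be proved as stated, because it is false.** Condition (iii) says that two sequences of "contractions" from a common start have the same result. What is needed is the following.

- **(v)** Two maps $1\to X$ joined by a finite chain of permutations, contractions and *reversed* contractions are equal.

**Theorem A.** For every Mix-category,
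$$\text{(i)}\iff\text{(iv)}\iff\text{(v)}\implies\text{(ii)}\iff\text{(iii)}.$$
Every mixed trace is induced by an embedding, universal among the structure-preserving functors to compact categories that respect this trace. If (v) holds, $K$ has a free compactification and a least mixed trace.

**Theorem B.** There is a Mix-category with finite hom-sets and $\bot=1$ that satisfies (ii) and (iii), but neither (i) nor (iv).

**Theorem C.** If $K$ is additive, then (i)–(v) are all equivalent.

The equivalence (i)⇔(iv) is Slavnov's [S1, Theorem 3]. The new contributions are its proof, the corrected criterion (v), and Theorems B and C.

**What is simpler.** The proof in [S1] defines composition, tensor, cotensor, duality and hiding of loops, using coherence for weak distributivities. It checks a congruence against each operation and then inverts Mix by a diagram chase. Here we only adjoin points $1\to U\otimes U^\perp$. Formal points have two operations, postcomposition and tensor. They form a functor $K\to\mathbf{Set}$, from which the whole ∗-autonomous structure is inherited at once. Compactness then follows from one equation.

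Adjoining points is the idea of monoidal indeterminates [HT]. Using Vanishing to prove faithfulness comes from [B, S1]. No result of these papers is assumed.

## 2. Definitions

Categories are small, or small in a larger universe. As in [S1], we suppress associativity, unit and double-duality isomorphisms.

A ∗-autonomous category is a symmetric monoidal closed category with an object $\bot$ such that the canonical maps $A\to A^{\perp\perp}$ are invertible, where $A^\perp=[A,\bot]$. We identify
$$[A,B]=B\wp A^\perp=(A\otimes B^\perp)^\perp,$$
and write app for evaluation, with its arguments in either order. A *point* is a map out of $1$. The *name* of $f:A\to B$ is the corresponding point $\ulcorner f\urcorner$ of $[A,B]$.

A *Mix-category* also has a map $m:\bot\to1$ with $m\otimes\bot=\bot\otimes m$. Put $\varepsilon_U=m\circ\mathrm{app}:U^\perp\otimes U\to1$. The map $\mathrm{Mix}:A\otimes U^\perp\to[U,A]$ is the transpose of $A\otimes\varepsilon_U$. The category is *compact* if all Mix-maps are invertible. An *embedding* is a faithful strong ∗-autonomous functor preserving Mix.

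Write
$$E_U=U\otimes U^\perp,\qquad H_U=[U,U],\qquad E_U\xrightarrow{\ \mu_U\ }H_U\xleftarrow{\ \iota_U\ }1,$$
where $\mu_U=\mathrm{Mix}$ and $\iota_U=\ulcorner\mathrm{id}_U\urcorner=\mathrm{coev}_U$. Mix and coevaluation commute with the symmetries, so:

**(S)** The symmetries $E_{U^\perp}\cong E_U$ and $H_{U^\perp}\cong H_U$ identify $\mu_{U^\perp},\iota_{U^\perp}$ with $\mu_U,\iota_U$.

### Zig-zags

Take maps $B_i\xrightarrow{f_i}A_i\xleftarrow{g_i}X_i$ for $1\le i\le n$. A *step* at the $i$-th tensor factor is a replacement
$$k\circ(\mathrm{id}\otimes f_i\otimes\mathrm{id})\ \rightsquigarrow\ k\circ(\mathrm{id}\otimes g_i\otimes\mathrm{id}),$$
for any $k$ of suitable type. Suppose that $h:\bigotimes B_i\to R$ is taken to $h':\bigotimes X_i\to R$ by steps in the order $1,\dots,n$, and to $h''$ by steps in any order. The *contractible zig-zag condition* requires $h'=h''$. This is the defining diagram of [S1, §3.1], read one triangle at a time.

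A *contraction* is a step for the pair $(\mu_U,\iota_U)$. A *term* of type $X$ is a list $\vec U=(U_1,\dots,U_n)$ together with a map
$$E_{\vec U}=E_{U_1}\otimes\dots\otimes E_{U_n}\to X.$$
Points are the terms with empty list. A *permutation* of a term reorders its list and the corresponding factors. The chains in (v) are chains of terms.

### Mixed traces

A *loop* $p=(\phi;\vec U):A\looparrowright B$ is a map
$$\phi:A\otimes U_1\otimes\dots\otimes U_n\to B\wp U_1\wp\dots\wp U_n$$
together with its hidden list $\vec U$. A loop can be composed with morphisms, tensored with a morphism using weak distributivity, permuted, and dualized.

Write $\simeq$ for "if either side is defined, so is the other, and they are equal". A *mixed trace* is a partial operation Tr from loops $A\looparrowright B$ to maps $A\to B$ with the following properties.

- *Naturality:* if $\mathrm{Tr}\,p$ exists, then $\mathrm{Tr}(gpf)=g(\mathrm{Tr}\,p)f$.
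- *Strength:* if $\mathrm{Tr}\,p$ exists, then $\mathrm{Tr}(f\otimes p)=f\otimes\mathrm{Tr}\,p$.
- *Dinaturality:* $\mathrm{Tr}(\alpha p)\simeq\mathrm{Tr}\,p$ for permutations $\alpha$.
- *Adjointability:* $\mathrm{Tr}(p^\perp)\simeq(\mathrm{Tr}\,p)^\perp$.
- *Vanishing:* if $p=(\phi;\vec U,\vec V)$ and $q=(\phi;\vec V)$ has trace $g$, then $\mathrm{Tr}\,p\simeq\mathrm{Tr}(g;\vec U)$.
- *Yanking:* $\mathrm{Tr}(\mathrm{Mix}\circ\sigma_{U,U};U)=\mathrm{id}_U$.

On loops with empty list, Tr is the identity. Indeed, Yanking and Vanishing with $\vec U$ empty give $\mathrm{Tr}(\mathrm{id})=\mathrm{id}$, and Naturality gives the rest.

Transposition turns a loop $p$ bijectively into a map $\tilde p:A\otimes E_{\vec U}\to B$, and then into a term $\ulcorner p\urcorner:E_{\vec U}\to[A,B]$, its *name*. In particular, **terms of type $X$ are the same as loops $1\looparrowright X$**. The operations on loops translate as follows.

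- **(N1)** The loops $gpf$ and $f\otimes p$ transpose to $g\tilde p(f\otimes\mathrm{id})$ and $f\otimes\tilde p$. So their names are $\ulcorner p\urcorner$ followed by the internal maps $[f,g]$ and $f\otimes-$.
- **(N2)** Permuting a loop permutes its name.
- **(N3)** $\ulcorner p^\perp\urcorner$ is $\ulcorner p\urcorner$, under $[B^\perp,A^\perp]\cong[A,B]$ and $E_{U_i^\perp}\cong E_{U_i}$.
- **(N4)** For $p,q$ as in Vanishing, $\ulcorner q\urcorner$ is the transpose $E_{\vec V}\to[E_{\vec U},[A,B]]$ of $\ulcorner p\urcorner$.
- **(N5)** The Yanking loop has name $\mu_U$.

Here (N1) is naturality of transposition, together with the definition of weak distributivity as the transpose of $\mathrm{id}\otimes\mathrm{app}$. In (N2)–(N4), the two sides transpose to the same map into $\bot$, with its arguments reordered. Finally, (N5) is the definition of Mix.

## 3. Two standard facts

The first is change of base [EK; L, §7]. Recall that a lax symmetric monoidal functor $P:K\to\mathbf{Set}$ has a natural, associative, symmetric product $P(X)\times P(Y)\to P(X\otimes Y)$ with a unit $u\in P(1)$.

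**Lemma 1.** Such a $P$ defines a Mix-category $K_P$ with the objects of $K$ and with $K_P(A,B)=P[A,B]$. The functor $J:K\to K_P$ given by $Jf=P(\ulcorner f\urcorner)u$ preserves all the structure strictly. The points of $X$ in $K_P$ form the set $P(X)$. The map $Jf$ acts on them as $Pf$, and their tensor is the product of $P$.

*Proof.* Define composition and tensor by the product of $P$, followed by $P$ of the internal maps
$$[B,C]\otimes[A,B]\to[A,C],\qquad [A,B]\otimes[C,D]\to[A\otimes C,B\otimes D].$$
The symmetric monoidal category laws hold for these internal maps, so they hold after applying $P$.

Uncurrying, $g\mapsto J(\mathrm{app})(g\otimes B)$, is $P$ of the isomorphism $[A,[B,C]]\cong[A\otimes B,C]$. So $K_P$ is closed and $J$ preserves the closed structure. The double-duality maps of $K_P$ are therefore $J$-images of isomorphisms, and $Jm$ satisfies the Mix equation. The description of points follows from $[1,X]\cong X$. ∎

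The second is a form of the classical criterion for dualizability; compare [HH].

**Lemma 2.** A Mix-category is compact if for each $U$ there is $\eta_U:1\to E_U$ with $\mu_U\eta_U=\iota_U$.

*Proof.* For $U=1$ the hypothesis is $m\eta_1=\mathrm{id}$. Also
$$\eta_1m=(\bot\otimes m)(\eta_1\otimes\bot)=(m\otimes\bot)(\eta_1\otimes\bot)=\mathrm{id}.$$
So $m$ is invertible, and a map $s$ into $U^\perp$ is determined by $\varepsilon_U(s\otimes U)$.

Uncurried, the hypothesis is the triangle identity $(U\otimes\varepsilon_U)(\eta_U\otimes U)=\mathrm{id}$. Hence $s=(\varepsilon_U\otimes U^\perp)(U^\perp\otimes\eta_U)$ satisfies $\varepsilon_U(s\otimes U)=\varepsilon_U$, and so $s=\mathrm{id}$. Thus $U^\perp$ is a dual of $U$. Consequently $A\otimes\varepsilon_U$ exhibits $A\otimes U^\perp$ as an internal hom $[U,A]$, and its transpose Mix is invertible. ∎

## 4. Proof of Theorem A

### The construction

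An *equation* is a pair $(f,y)$ consisting of a term $f$ and a point $y$ of the same type $Y$. Let $T_0$ be the set of all equations $(\mu_U,\iota_U)$, and let $T\supseteq T_0$ be any set of equations. Let $\sim_T$ be the equivalence relation on terms generated by permutations and the moves
$$k\circ(E_{\vec U}\otimes f)\ \sim_T\ k\circ(E_{\vec U}\otimes y),\qquad (f,y)\in T,\quad k:E_{\vec U}\otimes Y\to X.\tag{1}$$
Let $P_T(X)$ be the set of classes of terms of type $X$.

Postcomposition takes moves to moves, and so does tensoring on the left with a term. Up to a permutation, tensoring on the right is tensoring on the left followed by a symmetry. Hence $P_T$ is a lax symmetric monoidal functor, and Lemma 1 gives
$$J_T:K\to K_T:=K_{P_T}.$$

Let $\eta_U$ be the class of the term $\mathrm{id}:E_U\to E_U$, and put $\eta_{\vec U}=\bigotimes\eta_{U_i}$. The class of any term $f$ is then $J_T(f)\eta_{\vec U}$. Since $\mu_U\sim_T\iota_U$, Lemma 2 applies. We have proved:

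**(∗)** $K_T$ is compact, and $J_T$ is an embedding if and only if no two distinct points are $\sim_T$-equivalent.

### (v) ⇒ (i)

This is (∗) for $T=T_0$.

### (i) ⇒ (iv)

Let $F$ be an embedding. We use only that $F$ is faithful, strong symmetric monoidal, and inverts each $\mu_U$. Put $\eta_U=F(\mu_U)^{-1}F(\iota_U)$ and define
$$\mathrm{Tr}\,p=g\iff F\ulcorner p\urcorner\circ\eta_{\vec U}=F\ulcorner g\urcorner.\tag{2}$$
Faithfulness makes $g$ unique. This is the *induced* trace of [S1], written with names.

Naturality and Strength follow from (N1), Dinaturality from (N2), Adjointability from (N3) and (S), and Yanking from (N5). For Vanishing, suppose $\mathrm{Tr}\,q=g$. By (N4), the left side of the equation in (2) equals $F(\mathrm{app})(\eta_{\vec U}\otimes F\ulcorner g\urcorner)$ both for $p$ and for $(g;\vec U)$.

### (iv) ⇒ (v)

Let Tr be a mixed trace. We first show that
$$\mathrm{Tr}\ulcorner p\urcorner\simeq\ulcorner\mathrm{Tr}\,p\urcorner.\tag{3}$$
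The usual formulas relating a map to its name are
$$p=\mathrm{app}\circ(\mathrm{id}_A\otimes\ulcorner p\urcorner),\qquad \ulcorner p\urcorner=(\mathrm{id}_A\otimes p^\perp)^\perp\circ\iota_A .$$
They hold internally, as identities between maps out of $[A,B]$. So by (N1) and (N3) they hold for loops $p:A\looparrowright B$. By Naturality, Strength and Adjointability, each operation in these formulas preserves existence of the trace and commutes with it. This proves (3).

Let $T$ be the set of equations $(f,y)$ with $\mathrm{Tr}\,f=y$. Yanking, (N5) and (3) give $T\supseteq T_0$.

*Equivalent terms have the same trace, in the sense of $\simeq$.* For permutations this is Dinaturality. For a move (1), transpose $k$ to
$$k':U_1\otimes\dots\otimes U_n\otimes Y\to X\wp U_1\wp\dots\wp U_n.$$
Take the left side of (1) as the loop $p$ in Vanishing. Then $q=k'(\mathrm{id}\otimes f)$. By Strength and Naturality, $q$ has trace $g=k'(\mathrm{id}\otimes y)$. The loop $(g;\vec U)$ is the right side of (1), so Vanishing proves the claim.

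A point is its own trace. Hence, for every term $f$ and point $y$,
$$f\sim_T y\iff\mathrm{Tr}\,f=y.\tag{4}$$
In particular, equivalent points are equal. Since $T\supseteq T_0$, this proves (v).

### The additional assertions

For the set $T$ just defined, $J_T$ is an embedding by (∗). By (2), its induced trace sends $p$ to $g$ exactly when $\ulcorner p\urcorner\sim_T\ulcorner g\urcorner$. By (4) and (3), this happens exactly when $\mathrm{Tr}\,p=g$. So $J_T$ induces the given trace, with the same domain of definition.

Now let $T\supseteq T_0$ be arbitrary. Let $F:K\to C$ be a structure-preserving functor to a compact category with $F(f)\eta_{\vec U}=F(y)$ for all $(f,y)\in T$. Then $f\mapsto F(f)\eta_{\vec U}$ is constant on classes and commutes with postcomposition and tensor. It therefore gives maps
$$P_T[A,B]\to C(1,F[A,B])\cong C(FA,FB),$$
which form a structure-preserving extension of $F$ along $J_T$. The extension is unique, because $K_T$ is generated under composition and tensor by $K$ and the points $\mu_U^{-1}\iota_U$.

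When $T$ comes from a mixed trace, the hypothesis says that $F$ respects that trace. For $T_0$ it is automatic, so $K_{T_0}$ is the free compactification. The set $T$ of every mixed trace contains $T_0$, so $J_{T_0}$ induces the least mixed trace.

### (v) ⇒ (iii) ⇔ (ii)

Condition (iii) is a special case of each of (v) and (ii). To deduce (ii) from (iii), consider a pair
$$A\otimes U^\perp\xrightarrow{\ \mathrm{Mix}\ }[U,A]\xleftarrow{\ g\ }X,$$
and let $\bar g:X\otimes U\to A$ be the transpose of $g$. Put $s=\bar g\otimes U^\perp:X\otimes E_U\to A\otimes U^\perp$. Let $t:X\otimes H_U\to[U,A]$ be $g\otimes H_U$ followed by internal composition. Then
$$t(X\otimes\mu_U)=\mathrm{Mix}\circ s,\qquad t(X\otimes\iota_U)=g.$$
The first identity holds because both sides transpose to $\bar g\otimes\varepsilon_U$.

Given two sequences of steps as in (ii), precompose all their maps, factor by factor, with $s_i$, $t_i$ or $\mathrm{id}_{X_i}$ as the type requires. Then transpose the $X_i$ into the codomain. This gives two sequences of contractions from one term of type $[\bigotimes X_i,R]$, ending at $\ulcorner h'\urcorner$ and $\ulcorner h''\urcorner$. By (iii), $h'=h''$. ∎

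## 5. Proof of Theorem B

We construct a partial addition in which all ways of summing a given family agree, but which embeds in no monoid. We then make contractions compute these sums.

### A partial addition

Let $M=\{0,a,c,d,b_1,b_2,e_1,e_2,f_1,f_2\}$. Let $0$ be neutral. Up to order, the only other defined sums are
$$a+b_i=d,\qquad b_i+c=e_i,\qquad a+e_i=f_i\qquad(i=1,2).$$
Call a finite family *summable* if it has at most one nonzero entry, or exactly two whose sum is defined. Subfamilies of a summable family are summable. If a summable family is split into blocks, the block sums form a summable family with the same sum.

An *iterated sum* of a family is obtained by repeatedly replacing summable blocks by their sums until one entry remains.

**(U)** *A family has at most one iterated sum.*

To see this, read the rules backwards. The multiset of nonzero entries must be as follows.

| Result | Possible multisets |
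|---|---|
| $0$ | empty |
| $a$, $b_i$ or $c$ | that element alone |
| $d$ | $\{d\},\ \{a,b_1\},\ \{a,b_2\}$ |
| $e_i$ | $\{e_i\},\ \{b_i,c\}$ |
| $f_i$ | $\{f_i\},\ \{a,e_i\},\ \{a,b_i,c\}$ |

No multiset occurs for two different results.

### The category

Let Coh be Girard's Mix-category of finite coherence spaces [G]. An object $X$ is a finite set $|X|$ with a reflexive symmetric relation, called coherence. Duality complements coherence on distinct elements. In $X\otimes Y$, coherence is componentwise. The object $1=\bot$ is a singleton.

A morphism $r:X\to Y$ is a relation with the following property: if $x\,r\,y$ and $x'\,r\,y'$ with $x,x'$ coherent, then $y,y'$ are coherent, and $y=y'$ forces $x=x'$. The Mix-maps are identity relations, and $\iota_U$ is the diagonal. The forgetful functor embeds Coh in the compact category of sets and relations.

Let $Q(X)$ be the set of functions $h:|X|\to M$ that are summable on every anticlique of $X$. For $r:X\to Y$ put
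$$(Q(r)h)(y)=\sum_{x\,r\,y}h(x).$$
As $y$ ranges over an anticlique, the sets $r^{-1}(y)$ are disjoint and their union is an anticlique, by the definition of a morphism. The block property therefore shows that $Q(r)h$ is defined and lies in $Q(Y)$, and that $Q$ is a functor.

Set
$$P(X)=\mathrm{Coh}(1,X)\sqcup Q(X)\sqcup\{\infty\}.$$
For points $x$ of $X$ and $y$ of $Y$, and for $h\in Q(X)$ and $h'\in Q(Y)$, define
$$x\cdot y=x\otimes y,\qquad h\cdot y=Q(X\otimes y)h,\qquad x\cdot h'=Q(x\otimes Y)h'.$$
Let all other products be $\infty$. By functoriality of $Q$, this product is natural, associative, symmetric and unital. Let $K=\mathrm{Coh}_P$, as in Lemma 1.

A morphism $A\to R$ of $K$ is thus of one of three kinds:

1. a morphism of Coh;
2. a matrix $h:|A|\times|R|\to M$ that is summable on every clique of $A\otimes R^\perp$;
3. the element $\infty$.

Precomposition with a morphism $r$ of Coh preserves the kind. On matrices it is given by $(hr)(x,\rho)=\sum_{x\,r\,y}h(y,\rho)$.

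### $K$ satisfies (iii)

Both $\mu_U$ and $\iota_U$ lie in Coh. So in two sequences of contractions from one term $h$, all maps have the same kind. For the first kind the results agree by Theorem A, since Coh satisfies (i). For the third kind both results are $\infty$.

For the second kind, precomposition with $\mathrm{id}\otimes\mu_U\otimes\mathrm{id}$ leaves a matrix unchanged. A contraction therefore sums over the diagonal of one factor. At each $\rho\in|R|$, both results are iterated sums of the same family
$$\big(h((u_1,u_1),\dots,(u_n,u_n),\rho)\big)_{u_1,\dots,u_n}.$$
They agree by (U). So (iii) holds, and (ii) follows by Theorem A.

### $K$ violates (v)

Let $U$ consist of two coherent elements $1,2$. The elements $(1,1)$ and $(2,2)$ are incoherent in $E_U$. For $i=1,2$, let $h_i:|U|^4\to M$ vanish outside the elements $((j,j),(k,k))$, and let its value there be the $(j,k)$ entry of
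$$\begin{pmatrix}a&b_i\\0&c\end{pmatrix}.$$

A clique of $E_U\otimes H_U$ meets these four positions in at most one row. A clique of $H_U\otimes E_U$ meets them in at most one column. All rows and columns are summable. So $h_i$ defines a morphism to $1$ from each of these two objects, and both restrict to the same term $h_i:E_U\otimes E_U\to1$.

This term can therefore be contracted at either factor. Write $(v,w):E_U\to1$ for the diagonal matrix with entries $v,w$. Contracting the second factor gives the row sums $(d,c)$, which do not depend on $i$. Contracting the first gives the column sums $(a,e_i)$. Since $a+e_i$ is defined, this matrix extends to $H_U$ and contracts to the scalar $f_i$. We obtain the chain of contractions
$$f_1\longleftarrow(a,e_1)\longleftarrow h_1\longrightarrow(d,c)\longleftarrow h_2\longrightarrow(a,e_2)\longrightarrow f_2.$$
But $f_1\ne f_2$ in $Q(1)=M\subset K(1,1)$. So (v) fails, and by Theorem A so do (i) and (iv). ∎

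**The gap in the original argument.** Section 5 of [S1] defines a trace by iterated contraction and asserts that Vanishing follows from the zig-zag condition. In our example that operation gives $h_i$ the trace $f_i$. Vanishing would then force $(d,c)$ to have both traces $f_1$ and $f_2$.

Condition (ii) with $n=1$ and $g_1=\mathrm{id}$ says that Mix-maps are epic. So the example also refutes the earlier claim [S2, Theorem 6] that epic Mix-maps suffice for (i).

## 6. Proof of Theorem C

Let $K$ be additive, that is, enriched in abelian groups with finite biproducts. The tensor preserves coproducts, so it is bilinear. Hence contractions at the same factor can be added and subtracted. By Theorem A it suffices to prove (iii)⇒(v).

Let a chain join the points $x,y:1\to X$. We construct one term that contracts both to $x-y$ and to $0$.

**A common list.** Let $W$ be the direct sum of $1$ and all objects in the lists of the chain. Let $n\ge1$ bound the lengths of these lists. A summand $U$ of $W$, with inclusion $j$ and projection $\pi$, gives maps
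$$\pi\otimes j^\perp:E_W\to E_U,\qquad [j,\pi]:H_W\to H_U,$$
which commute with $\mu$ and $\iota$. For $U=1$ we get $\omega:H_W\to1$ with $\omega\iota_W=\mathrm{id}$.

For each term $f$ of the chain, define $f':E_W^{\otimes n}\to X$ by precomposing with the maps $\pi\otimes j^\perp$ and padding with copies of $\omega\mu_W$. Then $x'-y'$ contracts in $n$ steps to $x-y$.

We may assume that each contraction in the chain is at the last place of its list. If $f$ contracts to $g$ at place $l$, then $f'$ and $g'$ contract at place $l$ to the same term, so $f'-g'$ contracts there to $0$. If $g$ is a permutation of $f$, then $g'-f'=f'\alpha-f'$ for a permutation $\alpha$ of the factors. Telescoping along the chain gives
$$x'-y'=\sum_\nu b_\nu\alpha_\nu,$$
where the $\alpha_\nu$ are permutations and $\sum_\nu b_\nu$ contracts to $0$ at the last factor. Indeed, each contraction contributes one $b_\nu$ with this property, and each permutation contributes a cancelling pair.

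**A common ancestor.** The map $\gamma=W\otimes\varepsilon_W\otimes W^\perp:E_W\otimes E_W\to E_W$ equals $(\mathrm{app}\otimes W^\perp)(\mu_W\otimes E_W)$. So it contracts to the identity at its first factor. By (S), it also does so at its second factor.

Let $\Gamma:E_W^{\otimes n}\otimes E_W^{\otimes n}\to E_W^{\otimes n}$ apply $\gamma$ to corresponding factors, and put
$$h=\sum_\nu b_\nu\circ\Gamma\circ(\mathrm{id}\otimes\alpha_\nu).$$
Contracting the first $n$ factors gives $\sum b_\nu\alpha_\nu$, which contracts further to $x-y$. Contracting the last $n$ factors gives $\sum b_\nu$, which contracts further to $0$. By (iii), $x=y$. ∎
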